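\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\m{\mathfrak m}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\ph{\varphi}
\newcommand\DPS{\mathrm{DPS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Finite convergence of the DPS hierarchy]
{Finite convergence of the\\Doherty--Parrilo--Spedalieri hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

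\begin{document}
\begin{abstract}
Let $M$ be a hermitian operator on $\C^n\otimes\C^m$. The hierarchy of Doherty, Parrilo and Spedalieri bounds the maximum of $M$ over the separable states by semidefinite programs, using symmetric extensions of the second factor. We show that it gives the exact maximum at a finite level for generic $M$, in all dimensions and also for more than two parties. In the bipartite case, if the normalized objective has quadratic growth $\ka$ at its optimum, then level $O(m/\ka)$ suffices, whatever $n$ is. After a Gaussian perturbation, a polynomial level is therefore exact with high probability. We also show that for $n\ge m\ge2$ the hierarchy terminates on every input if and only if $m=2$, and we give a two-qutrit operator on which it never does.
\end{abstract}
\maketitle

\section{Introduction}

Scalar products are antilinear in the first argument, and $A\succeq0$ means that the hermitian matrix $A$ is positive semidefinite. We abbreviate $\langle v,Av\rangle$ to $A[v]$. A matrix polynomial is a \emph{sum of hermitian squares} if it equals $\sum_ir_i^*r_i$ for finitely many rows $r_i$ of complex polynomials in real variables. A hermitian matrix $A+iB$, with $A,B$ real, is such a sum as soon as the symmetric matrix $\left[\begin{smallmatrix}A&-B\\B&A\end{smallmatrix}\right]$ is one, as one sees by evaluating on the vectors $(v,-iv)$. Certificates for real symmetric matrices thus carry over to hermitian ones.

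Fix $\cH=\C^n\otimes\C^{m_1}\otimes\dots\otimes\C^{m_q}$, with $q\ge1$ and all dimensions at least $2$. In the \emph{bipartite} case $q=1$ we write $m=m_1$. For a hermitian operator $W$ on $\cH$, $x\in\C^n$ and $y=(y^{(1)},\dots,y^{(q)})$, put
$$W(x,y):=W[x\otimes y^{(1)}\otimes\dots\otimes y^{(q)}]=F_W(y)[x].$$
This defines a hermitian $n\times n$ matrix polynomial $F_W$. Let $\cP$ be the manifold of orthogonal projections onto product vectors, and set
$$h(M):=\max_{P\in\cP}\tr(MP),\qquad\osc(M):=h(M)+h(-M).$$
Computing $h(M)$ is the \emph{best separable state problem}.

Consider the density operators on $\C^n\otimes\bigotimes_j(\C^{m_j})^{\otimes k}$ that are supported on $\C^n\otimes\bigotimes_j\operatorname{Sym}^k\C^{m_j}$ and stay positive semidefinite under all partial transpositions. Their marginals on $\cH$ form the set $\DPS_k$, and we put
$$h_k(M):=\max_{\rho\in\DPS_k}\tr(M\rho).$$
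These semidefinite programs are due to Doherty, Parrilo and Spedalieri \cite{dps}. Their values decrease to $h(M)$. We say that the hierarchy \emph{terminates} on $M$ if $h_k(M)=h(M)$ for some $k$. This holds exactly when $W=h(M)I-M$ is nonnegative on some $\DPS_k$, and the latter is a question about sums of squares:

\begin{proposition}\label{prop:dual}
Let $W$ be a hermitian operator on $\cH$.
\begin{enumerate}[\rm(a)]
\item Suppose $F_W=\sum_ir_i^*r_i$ on the product of the unit spheres, where the $r_i$ have degree at most $k$ in each $y^{(j)}$. Then $\tr(W\rho)\ge0$ for all $\rho\in\DPS_k$.
\item If $q=1$ and $\tr(W\rho)\ge0$ for all $\rho\in\DPS_k$, then $|y|^{2(k-1)}W(x,y)$ is a sum of squares of real polynomials in the real and imaginary parts of $x$ and $y$.
\end{enumerate}
\end{proposition}

The purpose of this article is to find out when the hierarchy terminates. In the bipartite case with $n+m\le5$ the first level is always exact \cite{wo}. In all other bipartite dimensions, no single level works for all $M$ \cite[Section VIII.B]{dps}, and by a theorem of Fawzi \cite{fa} neither does any other single semidefinite description. On the positive side one has the error bound
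$$h_k(M)-h(M)=O(m^2/k^2)\osc(M)$$
of Navascu\'es, Owari and Plenio \cite{nop}; see \cite{ff}, and \cite{jwx,ppt} for recent work on approximation. Harrow, Natarajan and Wu \cite{hnw} obtain finite convergence by changing the hierarchy: they add the first order optimality conditions of the given objective. As far as we know, it has remained open whether the original hierarchy terminates on generic inputs, and in which dimensions it terminates on all of them.

Section \ref{sec:all} treats arbitrary inputs. The hierarchy always terminates if the extended party is a qubit, and it can fail to do so as soon as $n,m\ge3$. This decides every pair of dimensions except $(n,m)=(2,4)$, where the larger party is extended.

Our main results are in Section \ref{sec:generic}. We prove that the hierarchy terminates whenever the optimal product states are nondegenerate (Corollary \ref{cor:nondeg}), and hence on generic inputs (Theorem \ref{thm:generic}). In the bipartite case we bound the level in terms of the quadratic growth at the optimum, independently of $n$ (Theorem \ref{thm:level}). For a Gaussian operator this gives exactness at level $O(m(n+m))$ with any prescribed probability less than one (Theorem \ref{thm:smooth}).

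Generic finite convergence for scalar polynomial optimization is a theorem of Nie \cite{nie}, built on results of Marshall and Scheiderer; see \cite[Chapter 9]{ma}. Huang and Nie \cite{hn} extend it to scalar objectives with matrix constraints. The scalar theory does apply to the larger programs in which \emph{all} parties are extended, although it gives no level there. For $\DPS_k$ the squares have to be linear in $x$, so one needs certificates for matrix polynomials with zeros.

\section{Arbitrary objectives}\label{sec:all}

\subsection{Certificates}

Part (b) of Proposition \ref{prop:dual} is the duality theorem of Fang and Fawzi \cite[Theorem 3 and Section 4]{ff}. Part (a) is its easy direction, which we also need for $q>1$.

\begin{proof}[Proof of Proposition \ref{prop:dual}\,{\rm(a)}]
Average over the phases of the $y^{(j)}$. This replaces each $r_i$ by its components that transform under these phases by a single character. In such a component, all monomials have degrees of the same parity in $y^{(j)}$. Multiplying them by powers of $|y^{(j)}|^2$, we make the component homogeneous of degree $k$ or $k-1$ in $y^{(j)}$. In the second case we replace it by its products with the coordinates of $y^{(j)}$. By homogeneity we arrive at an identity
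$$\prod_j|y^{(j)}|^{2(k-1)}\,W(x,y)=\sum_i|r_i(y)x|^2,$$
in which each $r_i$ has a fixed bidegree, of sum $k$, in $y^{(j)}$ and its conjugate.

Put $\psi=x\otimes\bigotimes_j(y^{(j)})^{\otimes k}$. Then $|r_i(y)x|^2=(v_iv_i^*)^{\Gamma_i}[\psi]$ for a vector $v_i$ and a partial transposition $\Gamma_i$. The vectors $\psi$ depend holomorphically on $(x,y)$ and span the symmetric subspace. By polarization, $W\otimes I$ and $\sum_i(v_iv_i^*)^{\Gamma_i}$ have the same compression to that subspace. If $\tilde\rho$ extends $\rho$ as in the definition of $\DPS_k$, then $\tr(W\rho)=\sum_i\tilde\rho^{\,\Gamma_i}[v_i]\ge0$.
\end{proof}

\subsection{Extending a qubit}

For $m=2$, the polynomials in the entries of $yy^*$ are the polynomial functions on the sphere $S^2\subseteq\R^3$. Scheiderer \cite{sc} showed that every nonnegative such function is a sum of squares. His gluing argument works for matrices as well; for a matrix result on the torus see \cite{dr}. We take the local input from \cite{frs}.

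\begin{theorem}[Fernando, Ruiz \& Scheiderer]\label{thm:frs}
Let $K$ be a real field whose nonreal finite extensions have bounded level. A symmetric matrix over $K[v]$ that is positive semidefinite at all points of all real closures of $K$ is a sum of hermitian squares over $K[v]$.
\end{theorem}

\begin{proposition}\label{prop:sphere}
Every hermitian matrix polynomial $F$ with $F\succeq0$ on $S^2$ is a sum of hermitian squares on $S^2$.
\end{proposition}

\begin{proof}
First let $\tilde F\succeq0$ be a matrix polynomial on the plane, with coordinates $u,v$. By Tarski's principle, Theorem \ref{thm:frs} applies with $K=\R(u)$. Thus $p^2\tilde F=\sum_ir_i^*r_i$ with polynomial rows $r_i$ and $0\ne p\in\R[u]$. If $u_0$ is a real root of $p$, then all $r_i$ vanish on the line $u=u_0$, and we may cancel $u-u_0$. So we can assume that $p$ has no real roots.

Let $\omega$ be a complex point of $X^2+Y^2+Z^2=1$. After a rotation, $Z(\omega)\ne1$. Use the stereographic coordinates $u=X/(1-Z)$ and $v=Y/(1-Z)$, which satisfy $1+u^2+v^2=2/(1-Z)$. After a further rotation about the $Z$-axis, $u(\omega)$ is real. Apply the first paragraph to $(1+u^2+v^2)^{2j}F$ for large $j$, and clear denominators. We obtain a real polynomial $s=(1-Z)^lp(u)$ on the sphere such that $s^2F$ is a sum of hermitian squares and $s(\omega)\ne0$.

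By Hilbert's Nullstellensatz there are finitely many such $s_i$, and real polynomials $a_i$, with $\sum_ia_is_i^2=1$ on the sphere. Put $\si=\sum_is_i^2$, and choose a polynomial $g$ uniformly close to $1/\si$ on $S^2$. Then the polynomials $a_i':=g+a_i(1-g\si)$ are positive on $S^2$, and $\sum_ia_i's_i^2=1$. By Putinar's theorem \cite{ma}, each $a_i'$ is a sum of squares on $S^2$. Hence $F=\sum_ia_i's_i^2F$ is a sum of hermitian squares.
\end{proof}

\subsection{Operators on which the hierarchy does not terminate}

The following operator has the same block pattern as the positive map of Miller and Olkiewicz \cite{mo}. Its coefficients are chosen so that a certificate would violate Tsirelson's inequality \cite{ts}.

\begin{example}\label{ex:33}
Define $W$ on $\C^3\otimes\C^3$ by
\begin{align*}
W(x,y)={}&|x_0y_0|^2+2\re\Big(\bar x_0\bar y_0(4x_1y_1+5x_2y_2)-\bar x_0y_0(5x_1\bar y_1+4x_2\bar y_2)\Big)\\
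&+81\big(|x_1y_1|^2+|x_2y_2|^2\big)+12\big(|x_1y_2|^2+|x_2y_1|^2\big)\\
&+176\re(\bar x_1x_2)\re(\bar y_1y_2).
\end{align*}
We claim that $h(-W)=0<h_k(-W)$ for all $k$.

For $y=(1,z_1,z_2)$ with $z_1=a+ib$ and $z_2=c+id$, completing the square gives $W=|x_0+\ell|^2+Q$, where
\begin{align*}
\ell&=x_1(-a+9ib)+x_2(c+9id),\\
Q&=|x_1|^2(80a^2+12|z_2|^2)+|x_2|^2(80c^2+12|z_1|^2)+2\re(\bar x_1x_2\gamma),\\
\gamma&=89ac+7bd+9i(ad+bc).
\end{align*}
By the Cauchy--Schwarz inequality, $Q\ge0$ follows from $|\gamma|\le80|ac|+12|z_1||z_2|$. To prove this bound we may take $|z_1|=|z_2|=1$. Put $s=|ac|$ and $s'=|bd|$. Then $s+s'\le1$, and $(ad+bc)^2=1-(ac-bd)^2\le1-(s-s')^2$. Hence
\begin{align*}
|\gamma|^2&\le\big(80s+9(s+s')\big)^2+81\big(1-(s-s')^2\big)\\
&\le6400s^2+1764s+81\le(80s+12)^2.
\end{align*}
So $W(x,y)\ge0$ everywhere, by homogeneity and continuity. Since $W$ vanishes for $x_0=y_1=y_2=0$, we get $h(-W)=0$.

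Next, $Q$ is not a sum of squares of real polynomials. Otherwise these polynomials would be real bilinear in $(x_1,x_2)$ and $(a,b,c,d)$. Averaging over the phase of $(x_1,x_2)$ would give $Q=|x_1\la+x_2\mu|^2$, with
$$\la=a\la_a+b\la_b+c\la_c+d\la_d,\qquad\mu=a\mu_a+b\mu_b+c\mu_c+d\mu_d,$$
for vectors $\la_a,\dots,\mu_d$ in some $\C^N$. Comparing the coefficients of $|x_1|^2$ and $|x_2|^2$ yields
$$\la_b=\mu_d=0,\quad|\la_a|^2=|\mu_c|^2=80,\quad|\la_c|^2=|\la_d|^2=|\mu_a|^2=|\mu_b|^2=12.$$
From $\langle\la,\mu\rangle=\gamma$ we then read off
$$\re\langle\la_c,\mu_a\rangle\ge89-80=9,\quad\langle\la_d,\mu_b\rangle=7,\quad\langle\la_c,\mu_b\rangle=\langle\la_d,\mu_a\rangle=9i.$$
Since $|\mu_a-i\mu_b|^2+|\mu_b-i\mu_a|^2=48$, it follows that
$$34\le\re\big(\langle\la_c,\mu_a-i\mu_b\rangle+\langle\la_d,\mu_b-i\mu_a\rangle\big)\le\sqrt{24\cdot48}.$$
This is false, because $34^2=1156>1152$.

Finally, suppose $h_k(-W)=0$. By Proposition \ref{prop:dual}(b), $|y|^{2(k-1)}W(x,y)$ is a sum of squares. Substituting $y=(1,tz_1,tz_2)$ and $x_0=-t\ell$ turns it into $(1+t^2|z|^2)^{k-1}t^2Q$. In a sum of squares, the coefficient of the lowest power of $t$ is again a sum of squares. Here this coefficient is $Q$, a contradiction.
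\end{example}

\begin{theorem}\label{thm:all}
Let $q=1$.
\begin{enumerate}[\rm(a)]
\item If $m=2$ or $(n,m)=(2,3)$, the hierarchy terminates on every $M$.
\item If $n,m\ge3$, or if $n=2$ and $m\ge5$, there is an $M$ on which it does not terminate.
\end{enumerate}
In particular, for $n\ge m$ it terminates on every input if and only if $m=2$.
\end{theorem}

\begin{proof}
(a) For $m=2$, apply Propositions \ref{prop:sphere} and \ref{prop:dual}(a) to $W=h(M)I-M$. The case $(2,3)$ is Woronowicz's theorem \cite{wo}.

(b) For $n,m\ge3$, regard the form in Example \ref{ex:33} as a form in more variables. A certificate would restrict to one in the original variables.

For $n=2$ and $m\ge5$, view $Q$ as a function on $\C^2\times\R^4$, and put
$$W(x,y):=Q(x,\re w)+Q(x,\im w),\qquad w=(y_1,\dots,y_4).$$
This form is nonnegative, hermitian in each of $x$ and $y$, and zero at $y=(1,0,\dots,0)$. Substitute $y=(1,ta,tb,tc,td,0,\dots,0)$ and conclude as in the example.
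\end{proof}

We do not know what happens for $(n,m)=(2,4)$.

\section{Nondegenerate and generic objectives}\label{sec:generic}

\subsection{Matrix polynomials with simple zeros}

Let $X$ be a nonsingular real algebraic subset of a euclidean sphere, and let $\cA$ be the ring of complex polynomial functions on $X$. The sphere equation implies that for every $a\in\cA$ there is a $c>0$ such that $c-|a|^2$ is a sum of hermitian squares in $\cA$ \cite[Section 5.2]{ma}. Let $F\succeq0$ be a hermitian $n\times n$ matrix over $\cA$. We call $p\in X$ a \emph{simple zero} of $F$ if $\dim\ker F(p)=1$ and the smallest eigenvalue of $F(p')$ is at least a positive constant times $|p'-p|^2$ for $p'$ near $p$.

When there are no zeros, the next theorem is due to Scherer and Hol \cite{sh}. Klep and Schweighofer \cite{ks} proved that case by determining the pure states on matrix polynomials. We combine their method with the passage to ideals used by Burgdorf, Scheiderer and Schweighofer \cite{bss} for scalar polynomials.

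\begin{theorem}\label{thm:simple}
Suppose $F\succeq0$ on $X$, and every point at which $\det F$ vanishes is a simple zero. Then $F$ is a sum of hermitian squares over $\cA$.
\end{theorem}

\begin{proof}
The set $Z$ of zeros of $\det F$ is discrete and compact, hence finite. For $p\in X$, let $\m_p$ be its maximal ideal, and put
$$N_p:=\{r\in\cA^{1\times n}\mid r(p)\text{ vanishes on }\ker F(p)\},\qquad N:=\bigcap_{p\in Z}N_p.$$
Let $L_p$ and $L$ be the spans of the products $r^*r'$, with $r,r'$ in $N_p$ and in $N$, respectively. With $J_p:=\prod_{p'\in Z\setminus\{p\}}\m_{p'}$ we have $J_pN_p\subseteq N\subseteq N_p$, and hence $J_p^2L_p\subseteq L$.

We claim that for every $p\in X$ there are a matrix $G$, whose rows span $N_p/\m_pN_p$, and a constant positive definite matrix $A$ such that
\begin{equation}\label{eq:local}
F\equiv G^*AG\pmod{\m_pL_p}.
\end{equation}
For $p\notin Z$ take $G=I$ and $A=F(p)$. For $p\in Z$, choose a basis whose first vector spans $\ker F(p)$, and write
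$$x=(x_0,x'),\qquad F=\begin{bmatrix}f&b^*\\b&F'\end{bmatrix}.$$
Then $L_p$ consists of the matrices whose blocks have entries in $\left[\begin{smallmatrix}\m_p^2&\m_p\\\m_p&\cA\end{smallmatrix}\right]$. Let $t=(t_1,\dots,t_d)$ be real elements of $\m_p$ forming a basis of $\m_p/\m_p^2$. Since $F\succeq0$, we have $b\equiv Bt$ modulo $\m_p^2$ and $f\equiv f_2(t)$ modulo $\m_p^3$, for a constant matrix $B$ and a real quadratic form $f_2$.

Near $p$, the Schur complement $f-b^*F'^{-1}b$ is at least the smallest eigenvalue of $F$. With $T=F'(p)^{1/2}$, its quadratic part $S(t)=f_2(t)-|T^{-1}Bt|^2$ is therefore positive definite. Extend $S$ to a hermitian form on $\C^d$. Then \eqref{eq:local} holds with
$$Gx=(x_0t,x'),\qquad A[(\tau,x')]=|Tx'+T^{-1}B\tau|^2+S(\tau).$$

In particular $F\in L_p$ for all $p$. If $Z\ne\varnothing$, the ideals $J_p^2$ with $p\in Z$ add up to $\cA$. In any case we get $F\in L$.

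Let $C$ be the cone of all sums of matrices $r^*r$ with $r\in N$. By polarization, $V:=C-C$ is the hermitian part of $L$. Choose generators $r_1,\dots,r_l$ of $N$, and put $U:=\sum_jr_j^*r_j$. For $r=\sum_ja_jr_j$ we have
$$l\sum_j|a_j|^2r_j^*r_j-r^*r\in C,$$
so $cU-r^*r\in C$ for large $c$. Thus $U$ is an algebraic interior point of $C$ in $V$.

Suppose $F\notin C$. By separation there is a linear form $\ph$ on $V$ with $\ph(C)\ge0$, $\ph(U)=1$ and $\ph(F)\le0$. The forms with the first two properties make up a weak$^*$ compact convex set. By the Krein--Milman theorem, we may take $\ph$ to be one of its extreme points; see \cite[Chapter III]{ba}.

If $\si$ and $1-\si$ are sums of hermitian squares in $\cA$, then $\ph$ is the sum of the two forms $\ph(\si\,\cdot)$ and $\ph((1-\si)\,\cdot)$. Both are nonnegative on $C$, so $\ph(\si\,\cdot)$ is a multiple of $\ph$. Such elements $\si$ span $\cA$. Extending $\ph$ complex linearly to $L$, we find that $\ph(aH)=\chi(a)\ph(H)$ for all $a\in\cA$ and $H\in L$, where $\chi$ is a $*$-homomorphism from $\cA$ to $\C$. Hence $\chi$ is evaluation at a point $p\in X$.

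Take $G$ and $A$ as in \eqref{eq:local} for this $p$, and a real $g\in J_p$ with $g(p)=1$. There is also a constant hermitian $A'$ with $U\equiv G^*A'G$ modulo $\m_pL_p$. The form $\ph$ vanishes on $g^2\m_pL_p\subseteq\m_pL$, and the rows of $gG$ lie in $N$. Choosing $\varepsilon>0$ with $A\succeq\varepsilon A'$, we obtain
$$\ph(F)=\ph(g^2G^*AG)\ge\varepsilon\ph(g^2G^*A'G)=\varepsilon\ph(U)=\varepsilon.$$
This contradicts $\ph(F)\le0$.
\end{proof}

\begin{corollary}\label{cor:nondeg}
If the function $P\mapsto\tr(MP)$ on $\cP$ has a negative definite Hessian at each of its global maximizers, then the hierarchy terminates on $M$.
\end{corollary}

\begin{proof}
Let $X$ be the product of the complex projective spaces of the $\C^{m_j}$, each embedded as the set of rank one projections, and put $W=h(M)I-M$. There are finitely many maximizers. By compactness, $\tr(WP)$ is at least a positive constant times the squared distance from $P$ to this finite set. The kernels of $F_W$ have dimension at most one, since otherwise there would be infinitely many maximizers. So all zeros of $\det F_W$ are simple zeros. Now use Theorem \ref{thm:simple} and Proposition \ref{prop:dual}(a).
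\end{proof}

\subsection{A bound on the level}

We say that $M$ has \emph{growth} $\ka>0$ at $P_0\in\cP$ if
\begin{equation}\label{eq:growth}
\tr(MP)\le\tr(MP_0)-\ka\big(1-\tr(PP_0)\big)\qquad\text{for all }P\in\cP.
\end{equation}
Note that $1-\tr(PP_0)$ is half the squared Hilbert--Schmidt distance from $P$ to $P_0$. Thus $M$ has some positive growth exactly when it has a unique maximizer and this maximizer is nondegenerate.

We need the quartic case of \cite[Theorem 2]{ff}.

\begin{theorem}[Fang \& Fawzi]\label{thm:ff}
There is an absolute constant $C_0$ with the following property. Let $Q$ be a symmetric matrix, of any size, of real quartic forms in $d\ge2$ variables, with $0\preceq Q\preceq I$ on the unit sphere. Then for every $\ell\ge C_0d$, the matrix $Q+C_0(d/\ell)^2I$ agrees on the sphere with a sum of hermitian squares of rows of degree at most $\ell$.
\end{theorem}

Applied to $F_W$ itself, a bound of this kind only gives an approximate certificate. We will instead factor the zero out of $F_W$ and apply Theorem \ref{thm:ff} to a Gram matrix. The work lies in making this Gram matrix positive semidefinite, with bounds that do not involve the dimensions.

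\begin{theorem}\label{thm:level}
There is an absolute constant $C$ such that the following holds. If $M$ acts on $\C^n\otimes\C^m$ and has growth $\ka$ at $P_0$, then for all $k\ge Cm\osc(M)/\ka$,
$$\tr(M\rho)\le h(M)-\frac\ka2\big(1-\tr(\rho P_0)\big)\qquad\text{for all }\rho\in\DPS_k.$$
In particular, $h_k(M)=h(M)$, and $P_0$ is the only maximizer in $\DPS_k$.
\end{theorem}

\begin{proof}
Scale $M$ so that $\osc(M)=1$. Then $\ka\le1$. Choose orthonormal bases in which $P_0$ belongs to the first basis vectors. Write $x=(x_0,x')$, $y=(y_0,z)$ and $e=(1,0)\in\C^m$, and identify $z$ with $(0,z)$. Put
$$W:=h(M)I-M-\ka(I-P_0),\qquad F_W=\begin{bmatrix}f&b^*\\b&F'\end{bmatrix}.$$
Then $0\le W(x,y)\le|x|^2|y|^2$, and $\tr(WP_0)=0$. By Proposition \ref{prop:dual}(a), it suffices to find a certificate of degree $O(m/\ka)$ for $W+\frac\ka2(I-P_0)$.

Let $B(y,y')$ be the symmetric real bilinear map with $B(y,y)=F_W(y)$, and let $b(y,y')$ be its lower left block. Since $F_W(y)[x]$ is a positive semidefinite hermitian form in $y$,
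$$\|B(y,y')\|\le|y||y'|,\qquad B(\la y,y')=B(y,\bar\la y')\quad(\la\in\C).$$
From $f(e)=0$ we get $f(y)=f(z)$ and $b(e,e)=0$. Hence
\begin{equation}\label{eq:expand}
W(x,y)=|x_0|^2f(z)+2\re\big\langle x',x_0\big(2b(e,\bar y_0z)+b(z,z)\big)\big\rangle+F'(y)[x'].
\end{equation}

\emph{The Hessian.} For $\zeta\in\C^{m-1}$, let $H(x,\zeta)$ be the limit of $r^{-2}W((x_0,rx'),(1,r\zeta))$ as $r\to0$. Then
$$H(x,\zeta)=|x_0|^2f(\zeta)+4\re\langle x',x_0b(e,\zeta)\rangle+F'(e)[x']\ge0.$$
Put $T=F'(e)^{1/2}$. Since $H\ge0$, the vector $b(e,\zeta)$ lies in the range of $T$. So $2b(e,\zeta)=Tc(\zeta)$, for a real linear map $c$ with values in that range. Moreover $s(\zeta):=f(\zeta)-|c(\zeta)|^2\ge0$, and
$$H(x,\zeta)=|Tx'+x_0c(\zeta)|^2+|x_0|^2s(\zeta).$$
Observe that $\|T\|\le1$, $|c(\zeta)|\le|\zeta|$ and $s(\zeta)\le|\zeta|^2$.

\emph{A Gram matrix.} Regard $\C^{m-1}$ as a real euclidean space $V$, and let $V_\C=V\otimes_\R\C$. Extend $s$ to a hermitian form on $V_\C$. Extend $c$ and $b(z,\cdot)$ complex linearly, which increases their norms by a factor of at most $\sqrt2$. Let $R_y$ be the complexification of the map $\zeta\mapsto\bar y_0\zeta$ on $V$. For $v=(\xi,x')\in V_\C\oplus\C^{n-1}$ define
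\begin{align*}
A(y)[v]&:=|Tx'+c(R_y\xi)|^2+s(R_y\xi),\\
E(y)[v]&:=f(z)|\xi|^2+2\re\langle x',b(z,\xi)\rangle+\big(F'(y)-F'(e)\big)[x'],\\
\Pi(y)[v]&:=|z|^2|\xi|^2-|\langle z\otimes1,\xi\rangle|^2,
\end{align*}
and put $G(y)x:=(z\otimes x_0,x')$.

From now on $|y|=1$, and we omit the argument $y$. For $u=Gx$ we have $A[u]=H(x,\bar y_0z)$, and \eqref{eq:expand} gives
\begin{equation}\label{eq:gram}
(A+E)[u]=W(x,y),\qquad\Pi[u]=0,\qquad|u|^2=(I-P_0)(x,y).
\end{equation}
The matrix $F_W(y)-F_W(e)=2B(y_0e,z)+F_W(z)-|z|^2F_W(e)$ has norm at most $3|z|$. Therefore
\begin{equation}\label{eq:norms}
0\preceq A\preceq4I,\qquad\|E\|\le5|z|,\qquad0\preceq\Pi\preceq I.
\end{equation}

\emph{An estimate on the range of $G$.} Let $u=Gx$ and $\alpha=A[u]^{1/2}$. For real $r$, write
$$W\big((x_0,rx'),(y_0,rz)\big)=r^2W_2+r^3W_3+r^4W_4.$$
This is nonnegative for all $r$. So $W_2,W_4\ge0$ and $W_3^2\le4W_2W_4$, whence
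$$W(x,y)\ge\big(\sqrt{W_2}-\sqrt{W_4}\big)^2.$$
We have $W_4=F'(z)[x']\le|z|^2|x'|^2$. By \eqref{eq:expand}, also
$$\alpha^2-W_2=|z|^2\big(F'(e)[x']-|x_0|^2f(z)\big)\le|z|^2|x'|^2.$$
It follows that $\alpha\le\sqrt{W(x,y)}+\tau$, where $\tau:=2|z||u|$. By \eqref{eq:gram},
\begin{equation}\label{eq:range}
E[u]\ge-\phi(\alpha),\qquad\text{where }\phi(a):=a^2-\max(a-\tau,0)^2.
\end{equation}
On $[0,\infty)$ the function $\phi$ is $2\tau$-Lipschitz, and $\phi(a)\le a^2$.

\emph{An estimate off the range.} Let $z\ne0$. Decompose an arbitrary $v$ orthogonally as $u+w$, with $u$ in the range of $G$. Then $\Pi[v]=|z|^2|w|^2$. By \eqref{eq:norms}, the number $\beta:=A[v]^{1/2}$ satisfies $|\alpha-\beta|\le2|w|$. So \eqref{eq:range} yields
$$A[v]+E[u]\ge\phi(\beta)-\phi(\alpha)\ge-8|z||u||w|.$$
Also $|E[v]-E[u]|\le\|E\|\,|w|(|u|+|v|)\le10|z||w||v|$. Together these give
$$(A+E)[v]\ge-18|z||w||v|\ge-\frac\ka4|v|^2-\frac{324}\ka\Pi[v].$$
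For $z=0$ the outer inequality is clear, because then $E=0$. Thus
$$Q:=A+E+\frac{324}\ka\Pi+\frac\ka4I\qquad\text{satisfies}\qquad0\preceq Q\preceq\frac{334}\ka I$$
on the whole sphere. By \eqref{eq:gram}, $G^*(Q+\frac\ka4I)G$ is the matrix polynomial of $W+\frac\ka2(I-P_0)$.

\emph{The certificate.} The diagonal blocks of $Q$ are even polynomials of degree at most $2$, and the off-diagonal blocks are linear. Let $y_\R\in\R^{2m}$ be the vector of real coordinates of $y$, and define the isometry $J(\xi,x'):=(\xi,x'\otimes y_\R)$. Then $JQJ^*$ obeys the same bounds as $Q$, and its entries are even of degree at most $4$. On the sphere they agree with quartic forms.

Apply Theorem \ref{thm:ff} with $d=2m$ to $\frac\ka{334}JQJ^*$. It shows that $JQJ^*+\frac\ka4I$ is a sum of hermitian squares of rows of degree at most $\ell$, for every $\ell\ge C_1m/\ka$, where $C_1$ is absolute. Finally, $JG$ is linear in $y_\R$, and
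$$(JG)^*\Big(JQJ^*+\frac\ka4I\Big)(JG)=G^*\Big(Q+\frac\ka4I\Big)G.$$
This is the required certificate, of degree $\ell+1$.
\end{proof}

The level has to depend on $\ka$, even for two qutrits. Indeed, take $W$ from Example \ref{ex:33}, and $P_0\in\cP$ with $\tr(WP_0)=0$. The operator $-W-\ka(I-P_0)$ has growth $\ka$. If one level were exact for all small $\ka$, it would also be exact for $-W$. We do not know whether the exponent of $\ka$ in Theorem \ref{thm:level} is optimal.

\subsection{Generic and perturbed objectives}

Quadratic growth is known to be generic in semialgebraic optimization \cite{dil}. We need a quantitative version. Let $K$ be a compact subset of the unit sphere of a euclidean space $\mathcal E$, and put $h_K(a):=\max_{P\in K}\langle a,P\rangle$. In accordance with \eqref{eq:growth}, say that $a\in\mathcal E$ has growth $\ka$ if some $P_0\in K$ satisfies
$$\langle a,P_0-P\rangle\ge\ka\big(1-\langle P,P_0\rangle\big)\qquad\text{for all }P\in K.$$

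\begin{lemma}\label{lem:gauss}
Let $g$ be a standard Gaussian vector in $\mathcal E$, let $a_0\in\mathcal E$, and let $\si,\ka>0$. Then $a_0+\si g$ has growth $\ka$ with probability at least
$$1-\frac\ka\si\,\mathbb E\,h_K(g)-\frac{\ka^2}{2\si^2}.$$
\end{lemma}

\begin{proof}
Let $S$ be the closed set of vectors with growth $\ka$. The convex function $h_K$ is differentiable on a Borel set $D$ of full measure. For $a\in D$, its gradient $P(a)$ is the unique maximizer in $K$. The vector $\Phi(a):=a+\ka P(a)$ has growth $\ka$ at $P(a)$, so $\Phi(D)\subseteq S$.

Since $\langle P(a)-P(a'),a-a'\rangle\ge0$, we have $|\Phi(a)-\Phi(a')|\ge|a-a'|$. So $\Phi$ has a $1$-Lipschitz inverse on its image, and this inverse does not increase Lebesgue measure. If $\gamma$ denotes the density of $a_0+\si g$, then
$$\int_S\gamma\ge\int_D\gamma\circ\Phi
=\mathbb E\exp\Big(-\frac\ka\si\langle g,P(a_0+\si g)\rangle-\frac{\ka^2}{2\si^2}\Big).$$
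Now use $\langle g,P\rangle\le h_K(g)$ and $e^{-t}\ge1-t$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $q\ge1$ be arbitrary.
\begin{enumerate}[\rm(a)]
\item The hierarchy terminates on every hermitian operator outside a proper real algebraic subset.
\item It terminates on $\psi\psi^*$ for every $\psi\in\cH$ outside a proper real algebraic subset.
\end{enumerate}
\end{theorem}

Part (b) says that the geometric measure of entanglement of a generic pure state is given exactly by one of the semidefinite programs.

\begin{proof}
Letting $\ka\to0$ in Lemma \ref{lem:gauss} shows that almost every vector has positive growth. If $K$ is semialgebraic, the exceptional set is a semialgebraic null set, so it lies in a proper algebraic subset. With $K=\cP$, part (a) follows from Corollary \ref{cor:nondeg}.

For (b), let $K$ be the set of unit product vectors in $\cH$, with the scalar product $\re\langle\cdot,\cdot\rangle$. Suppose $\psi$ has growth $\ka$ at $u_0$. Then $\mu:=\langle\psi,u_0\rangle$ is positive. Given $u\in K$, we adjust its phase so that $\langle\psi,u\rangle\ge0$, and obtain
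$$\mu-|\langle\psi,u\rangle|\ge\ka\big(1-|\langle u,u_0\rangle|\big).$$
Hence $\mu^2-|\langle\psi,u\rangle|^2\ge\frac12\mu\ka(1-|\langle u,u_0\rangle|^2)$. So $\psi\psi^*$ has positive growth, and Corollary \ref{cor:nondeg} applies again.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $M_0$ be any hermitian operator on $\C^n\otimes\C^m$, and let $g$ be a standard Gaussian hermitian operator for the Hilbert--Schmidt scalar product. Put $M=M_0+\si g$ with $\si>0$, let $d=\sqrt{n+m}$, and let $0<t<1$. With probability at least $1-t$, we have $h_k(M)=h(M)$ for all
$$k\ge C'\,\frac{md}t\Big(\frac{\osc(M_0)}\si+d+\sqrt{\log(2/t)}\Big),$$
where $C'$ is an absolute constant.
\end{theorem}

\begin{proof}
For unit vectors $x,x',y,y'$, the squared distance between the corresponding elements of $\cP$ is
$$2\big(1-|\langle x,x'\rangle|^2|\langle y,y'\rangle|^2\big)\le2|x-x'|^2+2|y-y'|^2.$$
The Sudakov--Fernique inequality \cite{ve} therefore gives $\mathbb E\,h(g)\le2(\sqrt n+\sqrt m)\le3d$. By Lemma \ref{lem:gauss}, $M$ has growth $\ka=\si t/(8d)$ with probability at least $1-t/2$.

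The function $\osc$ is subadditive and $\sqrt2$-Lipschitz. By Gaussian concentration \cite{ve}, with probability at least $1-t/2$,
$$\osc(M)\le\osc(M_0)+\si\big(6d+2\sqrt{\log(2/t)}\big).$$
When both events occur, Theorem \ref{thm:level} gives the assertion.
\end{proof}

All of these results concern the optimization of a linear functional. One may also fix an entangled state and ask how much white noise makes it separable. For $m=2$, Theorem \ref{thm:all} applied to a supporting hyperplane shows that some level gives this threshold exactly. Whether the same holds for a generic state in higher dimensions is left open here.

\end{document}
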